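\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\tnull}{\mathrm{null}}
\newcommand{\CC}{\mathbb{C}}

\title{\textbf{A local solution to the weak Schottky problem for Jacobians with a vanishing theta null}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Agostini and Chua proved that genus five Jacobians with a vanishing theta null form an irreducible component of the rank three stratum of the theta null divisor. We give a short proof that needs no degeneration and no computer calculation. A Taylor expansion of the Abel map shows that, on the kernel of the Hessian, the quartic term of the theta function is the square of a nondegenerate quadratic form. By the heat equation, the local equations of the stratum are then independent. The argument extends to every genus $g\geq 4$.
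\end{abstract}

\section{Introduction}

Which principally polarized abelian varieties are Jacobians? This is the \emph{Schottky problem}. Let $\mathcal{A}_g$ be the moduli space of complex principally polarized abelian varieties of dimension $g\geq 4$, and let $\mathcal{J}_g\subseteq\mathcal{A}_g$ be the closure of the set of Jacobians. In the \emph{weak} form of the problem, one looks for conditions defining a locus that has $\mathcal{J}_g$ among its irreducible components. Andreotti and Mayer \cite{AM} found such a condition in the dimension of the singular locus of the theta divisor, and H.~Farkas, Grushevsky and Salvati Manni \cite{FGSM} found explicit equations in the theta constants.

The same question can be posed inside the divisor $\theta_{\tnull}\subseteq \mathcal{A}_g$ along which some even theta function vanishes at the origin. Denote by $\theta^3_{\tnull}$ the closed subvariety where some even theta function vanishes at the origin and has a Hessian of rank at most three there. Kempf's description of the tangent cones to the theta divisor of a Jacobian \cite{Kempf} gives
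\begin{equation}\label{eq:inclusion}
\mathcal{J}_g\cap\theta_{\tnull}\subseteq\theta^3_{\tnull}\,.
\end{equation}
For $g=4$ the two sides agree. This was conjectured by H.~Farkas and proved by Grushevsky and Salvati Manni \cite{GSM}, who asked whether the left side is always a component of the right side. Agostini and Chua \cite{AC} settled the next case.

\begin{theorem}[Agostini, Chua]\label{thm:five}
The locus $\mathcal{J}_5\cap\theta_{\tnull}$ is an irreducible component of $\theta^3_{\tnull}\subseteq\mathcal{A}_5$.
\end{theorem}

Their proof, the only earlier one that we know of, takes place on the boundary of a partial compactification of $\mathcal{A}_5$. It involves theta characteristics on nodal curves, the ramification of Gauss maps of abelian fourfolds, the Andreotti--Mayer divisor in $\mathcal{A}_4$ and a Macaulay2 computation.

Here we prove Theorem \ref{thm:five} by applying the implicit function theorem at one Jacobian. Beyond textbook facts, we quote only Kempf's theorem and the irreducibility of the divisor of curves with a vanishing theta null, both of which are also used in \cite{AC}. The genus plays no role in the local computation. Adding the known description of the general curve with a vanishing theta null, we thus answer the question of Grushevsky and Salvati Manni in general. To our knowledge this is new for $g\geq 6$.

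\begin{theorem}\label{thm:all}
For every $g\geq 4$, the locus $\mathcal{J}_g\cap\theta_{\tnull}$ is an irreducible component of $\theta^3_{\tnull}$.
\end{theorem}

The idea is as follows. Expand the vanishing even theta function as $F_2+F_4+\cdots$. Where $F_2$ has rank three, $\theta^3_{\tnull}$ is defined by exactly as many equations as the codimension of $\mathcal{J}_g\cap\theta_{\tnull}$. The heat equation shows that their differentials are independent if the restriction of $F_4$ to the kernel of $F_2$ is the square of a nondegenerate quadratic form (Lemma \ref{lemma:criterion}). For a Jacobian, we obtain this square by substituting the Abel map into the theta function and reading off the terms of degree four (Proposition \ref{prop:quartic}).

Bounding a tangent space by means of the heat equation is the method of Andreotti and Mayer \cite{AM}. Its use for $\theta^3_{\tnull}$ was proposed in \cite[Section 3]{GSM}, where the estimate of the resulting conditions was left open; Proposition \ref{prop:quartic} supplies this step. The closest precedent for our proof is the local proof of the genus four theorem by Smith and Varley \cite{SV}, which gives a normal form for the theta function at an isolated even double point of corank one. Higher Taylor terms of theta functions of Jacobians were studied for other purposes by Kempf and Schreyer \cite{KS} and by G.~Farkas and Izadi \cite{FI}. Quadratic forms on the kernel of $F_2$ also appear in Shen's work on the super Schottky problem \cite{Shen}.

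\section{Preliminaries}

We fix notation and state the results that we quote; a general reference is \cite{ACGH}. Let $\mathbb{H}_g$ be the Siegel upper half space and put $V=\CC^g$. The map $\mathbb{H}_g\to\mathcal{A}_g$ is locally a quotient by a finite group, so local dimensions can be computed in $\mathbb{H}_g$. To a characteristic $m=[\varepsilon,\delta]$, with $\varepsilon,\delta\in\{0,1\}^g$, one attaches the function
\begin{equation}
\theta[m](z,\tau)=\sum_{n\in\mathbb{Z}^g+\varepsilon/2}\exp\left(\pi i\, n^t\tau n+2\pi i\, n^t(z+\delta/2)\right)
\end{equation}
on $V\times \mathbb{H}_g$, and $m$ is \emph{even} if this function is even in $z$. For such $m$ we set
\begin{equation}
Z_m=\left\{\tau\in\mathbb{H}_g \;\middle|\; \theta[m](0,\tau)=0,\ \operatorname{rk}\left(\frac{\partial^2\theta[m]}{\partial z_j\partial z_k}(0,\tau)\right)\leq 3\right\}.
\end{equation}
The preimage of $\theta^3_{\tnull}$ in $\mathbb{H}_g$ is the union of these finitely many closed analytic sets. When $\tau\in Z_m$ is fixed, we write
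\begin{equation}
\theta[m](z,\tau)=F_2(z)+F_4(z)+\cdots,
\end{equation}
with $F_d$ homogeneous of degree $d$, and we let $N\subseteq V$ be the kernel of the symmetric bilinear form associated to $F_2$.

A tangent vector to $\mathbb{H}_g$ is a symmetric matrix $S$. It defines an operator $\Delta_S=\sum_{j,k}S_{jk}\,\partial^2/\partial z_j\partial z_k$, and every homogeneous second order operator on $V$ with constant coefficients is of this form. Termwise differentiation gives the \emph{heat equation}
\begin{equation}\label{eq:heat}
4\pi i\,\frac{d}{d\lambda}\Big|_{\lambda=0}\theta[m](z,\tau+\lambda S)=\Delta_S\,\theta[m](z,\tau)\,.
\end{equation}

Suppose now that $\tau$ is a period matrix of a smooth curve $C$ of genus $g$. Then $V=H^0(C,K_C)^*$, so that holomorphic differentials are linear forms on $V$. Recall that a \emph{theta characteristic} is a line bundle $\kappa$ with $\kappa^{2}\cong K_C$.

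\begin{theorem}[Riemann, Kempf; see {\cite{Kempf}, \cite[Chapter VI]{ACGH}}]\label{thm:RK}
The characteristics $m$ correspond bijectively to the theta characteristics $\kappa$ on $C$, in such a way that the divisor of $\theta[m](\,\cdot\,,\tau)$ on $J(C)$ is
\[
\{\mathcal{O}_C(E)\otimes\kappa^{-1}\mid E \text{ effective of degree } g-1\}\,.
\]
Its multiplicity at the origin is $h^0(C,\kappa)$. If $h^0(C,\kappa)=2$ and $s,t$ is a basis of $H^0(C,\kappa)$, then for some $c\neq 0$
\begin{equation}\label{eq:cone}
F_2=c\,(X_0X_2-X_1^2)\,,
\end{equation}
where $X_0,X_1,X_2$ are the linear forms given by the differentials $t^2,st,s^2$.
\end{theorem}

Thus the even $m$ with $\theta[m](0,\tau)=0$ correspond to the $\kappa$ for which $h^0(C,\kappa)$ is even and positive. We call these the \emph{vanishing theta nulls} of $C$. Since $s/t$ is not constant, $X_0,X_1,X_2$ are linearly independent. So \eqref{eq:cone} has rank three and
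\begin{equation}\label{eq:N}
N=\{X_0=X_1=X_2=0\}\,.
\end{equation}
If instead $h^0(C,\kappa)\geq4$, then $F_2=0$. In both cases $\tau\in Z_m$. We call $\kappa$ a \emph{free pencil} if $h^0(C,\kappa)=2$ and $|\kappa|$ has no base points.

\begin{theorem}[Teixidor \cite{T88}]\label{thm:teixidor}
The curves with a vanishing theta null form an irreducible divisor $\mathcal{M}_g^1\subseteq\mathcal{M}_g$.
\end{theorem}

It follows that $\mathcal{J}_g\cap\theta_{\tnull}$ is irreducible of dimension $3g-4$. Indeed, $\theta_{\tnull}$ is given by one equation in $\mathbb{H}_g$, so each component of the intersection has dimension at least $3g-4$, whereas the products of Jacobians form a locus of dimension $3g-5$. The intersection is therefore the closure of the image of $\mathcal{M}^1_g$ under the injective Torelli map.

\section{Local equations for the rank three locus}

The following criterion applies to any abelian variety.

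\begin{lemma}\label{lemma:criterion}
Let $\tau\in Z_m$. Suppose that $F_2$ has rank three and that $F_4|_N=q^2$ for a nondegenerate quadratic form $q$ on $N$. Then, near $\tau$, the set $Z_m$ is a manifold of dimension $3g-4$.
\end{lemma}

\begin{proof}
Put $r=g-3$ and choose linear coordinates $w_1,w_2,w_3,y_1,\dots,y_r$ on $V$ such that $N=\{w=0\}$ and $q=y_1^2+\dots+y_r^2$. Write the Hessian of $\theta[m]$ at the origin, in these coordinates, as a block matrix of functions on $\mathbb{H}_g$,
\[
\begin{pmatrix}A&B\\ B^t&D\end{pmatrix},
\]
with $A$ of size $3\times 3$. At $\tau$ the block $A$ is invertible, while $B$ and $D$ vanish. Near $\tau$ the rank is $3+\operatorname{rk}(D-B^tA^{-1}B)$, so $Z_m$ is the zero set of
\[
\Phi=\left(\theta[m](0,\,\cdot\,),\ D-B^tA^{-1}B\right).
\]
We identify a quadratic form on $N$ with its Hessian matrix, so that $\Phi$ takes values in $\CC\oplus\operatorname{Sym}^2N^*$. The term $B^tA^{-1}B$ vanishes to second order at $\tau$. Hence the parts of degree zero and two of the heat equation \eqref{eq:heat} give
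\begin{equation}
4\pi i\, d\Phi_\tau(S)=\left(\Delta_SF_2,\ (\Delta_SF_4)|_N\right).
\end{equation}

We claim that $d\Phi_\tau$ is surjective. For $\Delta_S=\partial^2/\partial y_j\partial y_k$ the first entry is zero, because $F_2$ depends only on $w$, and the second entry is
\begin{equation}
\frac{\partial^2 (q^2)}{\partial y_j\partial y_k}=8y_jy_k+4\delta_{jk}\,q\,.
\end{equation}
The quadrics with $j=k$ add up to $(8+4r)q$. So the span of all these quadrics contains $q$, and then every monomial $y_jy_k$. Thus the image of $d\Phi_\tau$ contains $0\oplus\operatorname{Sym}^2N^*$. As $F_2\neq0$, there is also an $S$ with $\Delta_SF_2\neq0$, and the claim follows. By the implicit function theorem, $Z_m$ is smooth at $\tau$, of dimension
\[
\frac{g(g+1)}{2}-1-\frac{(g-3)(g-2)}{2}=3g-4\,.\qedhere
\]
\end{proof}

\section{Jacobians with a free pencil}

Two steps remain. We show that Lemma \ref{lemma:criterion} applies to every free pencil, and then we exhibit a curve in $\mathcal{M}^1_5$ all of whose vanishing theta nulls are free pencils.

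\subsection{The quartic term of the theta function}

\begin{proposition}\label{prop:quartic}
Let $\tau$ be a period matrix of a smooth curve $C$, and suppose that $m$ corresponds to a free pencil $\kappa$. Then $F_4|_N$ is the square of a nondegenerate quadratic form on $N$.
\end{proposition}

\begin{proof}
As $\kappa$ has no base points, we can choose a basis $s,t$ of $H^0(C,\kappa)$ such that $s$ has distinct zeros $p_1,\dots,p_{g-1}$, and $t$ vanishes at none of them. The function $f=s/t$ is a local coordinate centered at each $p_j$. Near $p_j$ we have
\begin{equation}\label{eq:local}
t^2=(a_j+O(f))\,df \quad\text{with } a_j\neq0,\qquad st=f\,t^2,\qquad s^2=f^2\,t^2.
\end{equation}
For small $x\in\CC^{g-1}$, let $p_j(x_j)$ be the point near $p_j$ where $f=x_j$. Integrating along short paths, we get the local Abel map
\[
u(x)=\sum_{j=1}^{g-1}\int_{p_j}^{p_j(x_j)}\ \in\ H^0(C,K_C)^*=V\,.
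\]
The vector $u(x)$ represents $\mathcal{O}_C(\sum p_j(x_j))\otimes\kappa^{-1}$, so Theorem \ref{thm:RK} gives
\begin{equation}\label{eq:vanishing}
\theta[m](u(x),\tau)=0\,,
\end{equation}
while integrating \eqref{eq:local} gives
\begin{equation}\label{eq:powersums}
X_k(u(x))=\frac{1}{k+1}\sum_j a_jx_j^{k+1}+O(|x|^{k+2})\,,\qquad k=0,1,2\,.
\end{equation}

We first describe $N$ by means of the differential $\ell=du_0\colon\CC^{g-1}\to V$. A holomorphic differential annihilates the image of $\ell$ exactly when it vanishes at all the $p_j$, that is, when it lies in $s\cdot H^0(C,\kappa)=\langle st,s^2\rangle$. So the image of $\ell$ is $\{X_1=X_2=0\}$, of dimension $g-2$, and the kernel of $\ell$ is a line. This line is spanned by $e=(1,\dots,1)$: the divisors $\sum p_j(\lambda)$ are fibers of $f$, so $u(\lambda e)=0$ for small $\lambda$ by Abel's theorem.

Consider the bilinear form $b(x,x')=\sum a_jx_jx_j'$ on $\CC^{g-1}$, which is nondegenerate because all the $a_j$ are nonzero. By \eqref{eq:powersums} we have $X_0(\ell(x))=b(e,x)$. In particular $b(e,e)=0$, and by \eqref{eq:N} the map $\ell$ induces an isomorphism
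\[
e^\perp/\CC e\ \cong\ N\,.
\]
The kernel of $b$ restricted to $e^\perp$ is $e^\perp\cap(e^\perp)^\perp=\CC e$. Hence $b$ descends to a nondegenerate form on $N$.

Now fix $x\in e^\perp$ and let $\lambda\to0$. By \eqref{eq:powersums}, at the point $u(\lambda x)$ we have
\[
X_0=O(\lambda^2),\qquad X_1=\tfrac12\,b(x,x)\,\lambda^2+O(\lambda^3),\qquad X_2=O(\lambda^3)\,.
\]
Then \eqref{eq:cone} yields $F_2(u(\lambda x))=-\frac c4\, b(x,x)^2\lambda^4+O(\lambda^5)$. On the other hand $F_4(u(\lambda x))=F_4(\ell(x))\lambda^4+O(\lambda^5)$, and the remaining terms of the theta function contribute $O(\lambda^6)$. The coefficient of $\lambda^4$ in \eqref{eq:vanishing} therefore reads
\begin{equation}\label{eq:square}
F_4(\ell(x))=\frac c4\,b(x,x)^2\qquad\text{for all } x\in e^\perp.
\end{equation}
Since $c\neq 0$, this proves the proposition.
\end{proof}

\subsection{Free pencils in genus five}

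\begin{lemma}\label{lemma:five}
If a curve of genus five is neither hyperelliptic nor trigonal, then all its vanishing theta nulls are free pencils. There are such curves in $\mathcal{M}^1_5$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a theta characteristic with $h^0(C,\kappa)\geq2$ on such a curve $C$. For each $p\in C$ the bundle $\kappa(-p)$ has degree three, so $h^0(C,\kappa(-p))\leq1$. Hence $h^0(C,\kappa)=2$ and $p$ is not a base point.

For the existence, intersect the cone $\{X_0X_2=X_1^2\}\subseteq\mathbb{P}^4$ with two general quadrics. The intersection $C$ misses the vertex line, and by Bertini's theorem and adjunction it is a smooth canonical curve of genus five. In particular it is not hyperelliptic. It is not trigonal either: by Riemann--Roch a trigonal canonical curve has trisecant lines, and these would lie on all three quadrics. Projection from the vertex maps $C$ onto a smooth conic, and the pullback $\kappa$ of the line bundle of degree one on the conic satisfies $\kappa^2\cong K_C$ and $h^0(C,\kappa)\geq2$. By the first paragraph $h^0(C,\kappa)=2$, so $\kappa$ is a vanishing theta null.
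\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Let $g=5$. By Lemma \ref{lemma:five} there is a curve $C\in\mathcal{M}_g^1$ all of whose vanishing theta nulls are free pencils. Let $\tau$ be a period matrix of $C$. By Proposition \ref{prop:quartic} and Lemma \ref{lemma:criterion}, every $Z_m$ that contains $\tau$ has dimension $3g-4$ at $\tau$. So $\theta^3_{\tnull}$ has dimension $3g-4$ at $J(C)$.

The closed set $\mathcal{J}_g\cap\theta_{\tnull}$ is irreducible of dimension $3g-4$, and by \eqref{eq:inclusion} it lies in some irreducible component of $\theta^3_{\tnull}$. That component passes through $J(C)$, so its dimension is at most $3g-4$. It is therefore equal to $\mathcal{J}_g\cap\theta_{\tnull}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
In the preceding proof, the assumption $g=5$ served only to find $C$. For arbitrary $g\geq4$ we quote the following fact: a general curve in $\mathcal{M}_g^1$ has exactly one vanishing theta null, and this is a free pencil. We refer to Teixidor \cite{T87,T88}; see also \cite[Section 2.1]{LNR} for the uniqueness and \cite[Section 1.6]{FI} for the absence of base points. With such a curve $C$, the proof is unchanged.
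\end{proof}

\begin{remark}
The argument also shows that $\theta^3_{\tnull}$ and $\mathcal{J}_g\cap\theta_{\tnull}$ coincide near $J(C)$, for any $C\in\mathcal{M}_g^1$ whose vanishing theta nulls are all free pencils. Indeed, if $\tau\in Z_m$, the period matrices of curves on which $\theta[m](0,\,\cdot\,)$ vanishes form an analytic germ at $\tau$ of dimension at least $3g-4$. This germ lies in the manifold $Z_m$, so it fills a neighborhood of $\tau$ in $Z_m$. In particular, in genus five, a smooth curve whose Jacobian lies on another component of $\theta^3_{\tnull}$ must be hyperelliptic or trigonal.
\end{remark}

\begin{example}
We illustrate formula \eqref{eq:square} on the genus five curve $C$ given by
\[
v_1^2=P_1(f),\qquad v_2^2=P_2(f)\,,
\]
where $P_1,P_2$ are quartic polynomials with eight distinct roots in total and $P_1(0)=P_2(0)=1$. Put $\omega=df/(v_1v_2)$. A basis of holomorphic differentials consists of $X_k=f^k\omega$ for $k=0,1,2$ and $Y_j=v_j\omega$ for $j=1,2$, and $\kappa=f^*\mathcal{O}_{\mathbb{P}^1}(1)$ is a free pencil. The fiber $f=0$ consists of the points $(v_1,v_2)=(\alpha,\beta)$ with $\alpha,\beta\in\{\pm1\}$, and the coefficients in \eqref{eq:local} are $a_{\alpha\beta}=\alpha\beta$. The point of $N$ with coordinates $(Y_1,Y_2)$ is $\ell(x)$, where $x_{\alpha\beta}=(\beta Y_1+\alpha Y_2)/4$. Then $b(x,x)=Y_1Y_2/2$, so that
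\[
F_2=c\,(X_0X_2-X_1^2),\qquad F_4|_N=\frac{c}{16}\,Y_1^2Y_2^2\,.
\]
The second derivatives of this quartic are nonzero multiples of $Y_2^2$, $Y_1Y_2$ and $Y_1^2$. They account for the three conditions that cut the dimension from $14$, that of $\theta_{\tnull}$, down to $11$.
\end{example}

\begin{thebibliography}{ACGH85}

\bibitem[AC19]{AC}
D.~Agostini and L.~Chua, \emph{On the Schottky problem for genus five Jacobians with a vanishing theta null}, arXiv:1905.09366.

\bibitem[AM67]{AM}
A.~Andreotti and A.~L.~Mayer, \emph{On period relations for abelian integrals on algebraic curves}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{21} (1967), 189--238.

\bibitem[ACGH85]{ACGH}
E.~Arbarello, M.~Cornalba, P.~A.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem[FI24]{FI}
G.~Farkas and E.~Izadi, \emph{Szeg\H{o} kernels and Scorza quartics on the moduli space of spin curves}, arXiv:2409.13303.

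\bibitem[FGSM17]{FGSM}
H.~Farkas, S.~Grushevsky and R.~Salvati Manni, \emph{An explicit solution to the weak Schottky problem}, arXiv:1710.02938.

\bibitem[GSM08]{GSM}
S.~Grushevsky and R.~Salvati Manni, \emph{Jacobians with a vanishing theta-null in genus 4}, Israel J. Math. \textbf{164} (2008), 303--315; arXiv:math/0605160.

\bibitem[Kem73]{Kempf}
G.~Kempf, \emph{On the geometry of a theorem of Riemann}, Ann. of Math. (2) \textbf{98} (1973), 178--185.

\bibitem[KS88]{KS}
G.~Kempf and F.-O.~Schreyer, \emph{A Torelli theorem for osculating cones to the theta divisor}, Compositio Math. \textbf{67} (1988), 343--353.

\bibitem[LNR21]{LNR}
M.~Lahoz, J.~C.~Naranjo and A.~Rojas, \emph{Geometry of Prym semicanonical pencils and an application to cubic threefolds}, arXiv:2106.08683.

\bibitem[She26]{Shen}
Y.~Shen, \emph{On the super-Schottky ideal and powers of the classical Schottky ideal for $g\geq5$}, arXiv:2609.16150.

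\bibitem[SV12]{SV}
R.~Smith and R.~Varley, \emph{Deformations of isolated even double points of corank one}, Proc. Amer. Math. Soc. \textbf{140} (2012).

\bibitem[TiB87]{T87}
M.~Teixidor i Bigas, \emph{Half-canonical series on algebraic curves}, Trans. Amer. Math. Soc. \textbf{302} (1987), 99--115.

\bibitem[TiB88]{T88}
M.~Teixidor i Bigas, \emph{The divisor of curves with a vanishing theta-null}, Compositio Math. \textbf{66} (1988), 15--22.

\end{thebibliography}

\end{document}
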